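\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{cite}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\Large\bf Fusion of End of the World Branes:\\[2mm] First Law, Phases and Exact Dynamics}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{5mm}
\begin{center}{\bf Abstract}\end{center}
\noindent
In this work, we study the fusion of two end-of-the-world (EOW) branes outside a black hole in holographic BCFT${}_d$, and we extend the grafted thermodynamics of Kim, Kim, Lee, Park and Seo to the fused brane. First, we derive a first law for every $d\ge2$, for arbitrary static brane matter, and for both disconnected and fused branes. The known laws for static and rotating BTZ black holes are its pure-tension cases. Second, we classify the static fused branes with traceless matter. For every dimension and every positive subcritical tension, they exist up to a temperature $T_*$ strictly above the temperature $T_{out}$ at which the disconnected branes touch. Exactly one branch is stable, and it has the lowest probe energy below a temperature $T_c$ with $T_{out}<T_c<T_*$. For $d=2$ the solution is elliptic, and $T_*$ is fixed by the tension-independent condition $\mathbb K(m)=2\mathbb E(m)$. Third, we find the exact time evolution of the cusp formed by two branes in the BTZ black hole. It does not relax to a static brane. It splits into two null shocks and forms again with a period that diverges at $T_{out}$. We also show that fusion requires negative null energy.

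\section{Introduction}

EOW branes give a geometric model of a gravitating system coupled to a bath, and they have been central to recent work on black hole information \cite{Almheiri}. The same branes define the holographic dual of a boundary conformal field theory (BCFT) \cite{Takayanagi,Fujita}. A BCFT on an interval has two boundaries, so it is natural to ask what happens when the two branes meet \cite{Geng,Miyaji,Biswas}.

Kim, Kim, Lee, Park and Seo \cite{Kim} studied this question in the BTZ black hole. At high temperature each brane carries a Jackiw--Teitelboim (JT) black hole, and they combined the first laws of the branes and the bulk into a ``grafted'' first law. The branes cross behind the horizon, at a place they called the reef. Below a temperature $T_{out}$ the crossing emerges as a cusp, which they proposed to replace by a single brane with conformal matter. Kim, Eom, Lee and Seo \cite{Rotating} have since extended the grafted law to the rotating BTZ black hole and studied joints of branes in its interior.

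Three problems remain. The grafted laws of \cite{Kim,Rotating} apply to disconnected pure-tension branes in $d=2$. They do not cover the fused brane, and for $d>2$ the law was only guessed. The static fused branes of \cite{Kim} were found numerically for one tension, and a jump at $T_{out}$ was suggested without a study of stability or energy. Finally, the time evolution of the cusp was identified there as the proper description of fusion, but was not solved.

We address all three. The general first law is (\ref{firstlaw}), and its closed form for the fused brane in $d=2$ is (\ref{fusedlaw}). The static phases are determined in every dimension, with the result (\ref{order}). The evolution of the cusp is given by (\ref{solution}) and (\ref{period}). The outcome changes the scenario of \cite{Kim} in three ways: the static branches exchange dominance above $T_{out}$, the cusp oscillates instead of spreading, and the matter has negative energy.

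Several of our tools are borrowed. The brane term in the first law has the quasilocal form of Brown and York \cite{BY}. Branes with matter in a planar black hole were studied in \cite{Magan}, and tension was varied thermodynamically in \cite{Frassino}. Related static solutions are known for thin walls \cite{Bachas}, for branes with a scalar field \cite{Kanda}, and for Euclidean tori of constant mean curvature \cite{Undulating}. Two-branch diagrams are familiar from probe strings and D-branes \cite{Wilson,Davis}, as is the link between a turning point and a zero mode \cite{Avramis}. Our contribution there is a proof for all dimensions and tensions. The time-dependent solution uses the segmented strings of \cite{Vegh1,Callebaut}, in the version coupled to a two-form \cite{Gubser,Vegh2}. Periodic many-kink approximations to a hanging string appear in \cite{Vegh3}. To our knowledge, the method has not been applied to the fusion of EOW branes.

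Section 2 derives the first law. Section 3 treats the fused brane, first statically and then in real time. Section 4 discusses the limits of our results. Two proofs are given in the appendices.

\section{Grafted Thermodynamics of Holographic BCFT${}_d$}

In this section we allow any static matter on the branes and derive the first law of the whole system.

\subsection{Static EOW branes with arbitrary matter}

We set the AdS radius to one and take the $(d+1)$-dimensional black hole
\begin{align}\label{metric}
ds^2=-N^2dt^2+\frac{dr^2}{N^2}+r^2\left(dx^2+d\vec y^{\,2}\right),\qquad N^2=r^2f,\qquad f=1-\frac{r_h^d}{r^d},
\end{align}
whose temperature is $T=d\,r_h/4\pi$. Extensive quantities are given per unit volume of the $d-2$ coordinates $\vec y$. We identify $x\sim x+2\pi R$. The BCFT occupies an interval of length $l$, which leaves a gap $D=2\pi R-l$ between the two anchors of the branes. The part of the black hole directly under the BCFT obeys
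\begin{align}\label{bulklaw}
\delta E_B=T\delta\mathcal S-\mathcal P\delta l,\qquad
\mathcal P=\frac{r_h^d}{16\pi G},\quad E_B=(d-1)\mathcal P l,\quad \mathcal S=\frac{r_h^{d-1}l}{4G}.
\end{align}

Let $n$ be the unit normal pointing out of the bulk. The junction condition \cite{Takayanagi} is
\begin{align}\label{junction}
K_{ab}-Kh_{ab}=8\pi G\,T_{ab},\qquad T_{ab}=-\frac{(d-1)\sigma}{8\pi G}h_{ab}+t_{ab},
\end{align}
where $t_{ab}$ is the stress tensor of the brane matter. We take $0<\sigma<1$ and write
\begin{align}
\sigma=\sin\vartheta=\tanh\eta,\qquad \tau=\sinh\eta .
\end{align}

By a static brane we mean one invariant under translations of $t$ and $\vec y$. It is a curve in the $(r,x)$ plane. Let $s$ be the proper length, increasing away from an anchor, and let $x$ increase into the gap. We define an angle $\psi$ by
\begin{align}\label{psi}
\dot r=-N\cos\psi,\qquad r\dot x=\sin\psi,\qquad n=\sin\psi\,\hat r+\cos\psi\,\hat x ,
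\end{align}
where a dot is $d/ds$ and hats denote unit vectors. With a prime for $\partial_r$, the principal curvatures are
\begin{align}\label{curv}
K^t{}_t=N'\sin\psi,\qquad K^y{}_y=\frac Nr\sin\psi,\qquad K^s{}_s=\frac Nr\sin\psi-\dot\psi .
\end{align}
Through (\ref{junction}) they give the energy density $\varepsilon$ and the pressures $p_s$, $p_y$ of $T_{ab}$.

The brane is either \emph{disconnected}, ending on the horizon, or \emph{fused}, ending at the other anchor. In the fused case the whole horizon belongs to the bulk. The shadow of a brane has width $X=\int dx$ and entropy
\begin{align}
\mathcal S_b=\frac{r_h^{d-1}X}{4G},
\end{align}
with $X=D$ for a fused brane. The horizon entropy is $\mathcal S_{\rm total}=\mathcal S+\sum\mathcal S_b$. Our one assumption on the matter is that $\psi-\vartheta$ and its variations are $O(r^{-d})$ near an anchor, with $\vartheta$ replaced by $\pi-\vartheta$ at the far end of a fused brane. This holds for the branes of \cite{Kim,Magan} and for all static branes below.

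\subsection{First law in any dimension}

Consider a smooth family of such configurations, in which $r_h$, $l$, $R$, the tension and the matter may all vary. We label the points of a brane by a parameter $\lambda$ of fixed range, put $e=ds/d\lambda$, and define
\begin{align}\label{Q}
\mathcal Q=\int d\lambda\,N\left[\delta\!\left(\varepsilon\,r^{d-2}e\right)+p_s\,r^{d-2}\,\delta e+p_y\,e\,\delta\!\left(r^{d-2}\right)\right].
\end{align}
The bracket is $\delta E+p\,\delta V$ for an element of the brane, and $N$ is its redshift. Thus $\mathcal Q$ involves only the induced metric and the stress tensor, which an observer on the brane can measure.

Let $H=Nr^{d-2}$ and $\mu=r_h^d$. Since $e\sin\psi=rx_\lambda$, equations (\ref{junction}) and (\ref{curv}) give
\begin{align}
8\pi G\,\varepsilon\,r^{d-2}e&=(d-1)Hx_\lambda-r^{d-2}\psi_\lambda,\nonumber\\
8\pi G\,p_s\,r^{d-2}&=-H'\sin\psi,\\
8\pi G\,p_y\,e&=-r^{3-d}H'x_\lambda+\psi_\lambda .\nonumber
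\end{align}
The terms $\psi_\lambda\,\delta(r^{d-2})$ cancel in (\ref{Q}), and the integrand of $8\pi G\mathcal Q$ becomes
\begin{align}
(d-1)N\delta(Hx_\lambda)-H\delta\psi_\lambda-NH'\sin\psi\,\delta e-(d-2)NH'x_\lambda\delta r .
\end{align}
Because $H_\lambda=-NH'e\cos\psi$, the two middle terms equal $-(H\delta\psi)_\lambda-NH'\delta(rx_\lambda)$. The metric (\ref{metric}) satisfies
\begin{align}\label{ids}
N\delta H=NH'\delta r-\tfrac12\delta\mu,\qquad N\left[(d-1)H-rH'\right]=-\tfrac d2\mu .
\end{align}
All terms with $\delta r$ now cancel, and we obtain
\begin{align}\label{Qresult}
8\pi G\,\mathcal Q=-\big[H\delta\psi\big]_{\rm ends}-\frac d2\,\mu\,\delta X-\frac{d-1}2\,X\,\delta\mu .
\end{align}

The end term vanishes on the horizon, where $H=0$. At an anchor cut off at $r=r_\infty$ it is $r_\infty^{d-1}\delta\vartheta+O(1/r_\infty)$. This is a pure power divergence, absent at fixed tension, and we define $\mathcal Q$ with it subtracted. The last two terms of (\ref{Qresult}) are $-8\pi G\,T\delta\mathcal S_b$. Hence $\mathcal Q=-T\delta\mathcal S_b$, and (\ref{bulklaw}) gives
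\begin{align}\label{firstlaw}
\boxed{\;\delta E_B-T\delta\mathcal S_{\rm total}+\mathcal P\delta l=\sum_{\rm branes}\mathcal Q\;}
\end{align}
\emph{This grafted first law holds for every $d\ge2$, for any static matter with the stated falloff, and for disconnected as well as fused branes.}

\subsection{Earlier grafted laws as special cases}

For a pure-tension brane in $d=2$ we have $\sin\psi=\sigma\sqrt f$ and $8\pi G\mathcal Q=\delta\sigma\int N\,ds$. The finite part of this integral is $-r_h/(1-\sigma^2)$, so $\mathcal Q=-T\delta\eta/4G$. This equals the term $\mathbf w(\delta E_{JT}-T\delta S_{JT})$ of \cite{Kim}, where $\mathbf w$ is the wrapping factor.

The rotating BTZ black hole with horizons $r_\pm$ takes the form (\ref{metric}) in the coordinates
\begin{align}\label{rot}
r_h\bar t=r_+t-r_-x,\qquad r_h\bar x=r_+x-r_-t,\qquad r_h=2\pi T=\frac{r_+^2-r_-^2}{r_+},
\end{align}
after a redefinition of the radius. Here $\partial_{\bar t}=\partial_t+\Omega\,\partial_x$ with $\Omega=r_-/r_+$. Corotating branes are static in the new coordinates, so $\mathcal Q=-T\delta\mathcal S_b$ is unchanged. The bulk law adds $-\Omega\,\delta J$ to the left side of (\ref{firstlaw}). For pure tension this is the law of \cite{Rotating}.

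For $d>2$, the disconnected branes in Appendix B of \cite{Kim} have $\mathcal S_b=r_h^{d-2}\mathbb G(\sigma)/4G$. With this scaling, (\ref{firstlaw}) can be rearranged as
\begin{align}
\delta U-T\delta\mathcal S_{\rm total}+\mathcal P\delta l=-\sum\frac{T\mathcal S_b}{d-1}\,\delta\log\mathbb G,\qquad U=E_B+\frac{d-2}{d-1}\sum T\mathcal S_b .
\end{align}
The right side involves only the variation of the tensions. This supplies the internal energy $U$ left unspecified there.

We can also settle the question of energy conditions for these branes. For $d>2$, (\ref{curv}) and (\ref{ids}) give
\begin{align}\label{sumrule}
N(\varepsilon+p_y)\,r^{d-2}ds=-\frac{d\,\mu}{16\pi G}\,dx,\qquad\text{so}\qquad
T\mathcal S_b=-\int N(\varepsilon+p_y)\,r^{d-2}ds .
\end{align}
A positive shadow in the undeformed black hole therefore violates the null energy condition. For isotropic pressure, this relation was found in \cite{Magan} in terms of the Brown--York tensor, whose sign is opposite to that of the brane matter.

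\section{Fusion of EOW Branes on $\mathbb S^1$}

We now take equal tensions and study the fused brane. The relevant measure of temperature is the gap in horizon units, $r_hD=4\pi TD/d$.

\subsection{Sign of the matter on a fused brane}

Consider a smooth timelike brane, with any matter and any time dependence. Suppose a light ray on the brane runs from one anchor to the other outside the horizon. At its point of smallest $r$, assume that the bulk lies on the horizon side, $n\cdot\nabla r>0$. This is automatic for a static fused brane, and for any brane which is a graph over the gap.

Let $k$ be the affine tangent of the ray. Its acceleration in the bulk is $-K_{ab}k^ak^b\,n$, so at this point
\begin{align}
0\le\frac{d^2r}{d\lambda^2}=k^Mk^N\nabla_M\nabla_Nr-K_{ab}k^ak^b\;n\cdot\nabla r .
\end{align}
The first term on the right is the radial acceleration of the bulk null geodesic with the same tangent. That geodesic obeys $(dr/d\lambda)^2=E^2-f\,p^2$, where $E$ and $p$ are its energy and spatial momentum. The first term is thus $-\frac12p^2f'$. It is negative, since $p\neq0$ at a turning point. Hence
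\begin{align}
8\pi G\,t_{ab}k^ak^b=K_{ab}k^ak^b<0 .
\end{align}
\emph{Such a causal connection between the two anchors requires negative null energy.} This is what one expects of a traversable wormhole \cite{MQ}; see \cite{Erdmenger} for related constraints on static branes.

In \cite{Kim} the matter enters the junction equation with the opposite sign, relative to the tension, from (\ref{junction}). The shapes found there are unaffected, but the positive density $\epsilon$ used there is $-8\pi G$ times the physical energy density.

\subsection{Conformal matter and three temperatures}

From now on $t_{ab}$ is traceless. The trace of (\ref{junction}) gives
\begin{align}\label{cmc}
K=d\,\sigma .
\end{align}
The remaining components determine $t_{ab}$, which is conserved by the Codazzi equation. For a static brane, (\ref{curv}) gives $K=r^{1-d}\frac{d}{dr}(Nr^{d-1}\sin\psi)$. Integrating once, we find
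\begin{align}\label{first}
\sin\psi=\frac{\sigma u+q}{\sqrt{u(1+u)}},\qquad u=\frac{r^d}{r_h^d}-1,
\end{align}
with a constant $q$.

Only the brane with $q=0$ reaches the horizon. Two such branes touch on the horizon when $r_hD$ equals
\begin{align}
\Delta_0=2\int_0^1\frac{\sigma\,dZ}{\sqrt{1-\sigma^2+\sigma^2Z^d}},\qquad\text{that is, at}\qquad T_{out}=\frac{d\,\Delta_0}{4\pi D}.
\end{align}
For $d=2$ we have $\Delta_0=2\eta$, as in \cite{Kim}.

A fused brane has $\sin\psi=1$ at its deepest point, which requires $q>0$. In that case
\begin{align}
F(u)\equiv u(1+u)-(\sigma u+q)^2=(1-\sigma^2)(u-u_+)(u-u_-),\qquad u_-<0<u_+ .
\end{align}
The brane descends to $u_+$ and returns symmetrically, with $x$ increasing throughout. Using $|dx|=|\tan\psi\,dr|/(Nr)$, we see that it fits the gap precisely when $r_hD=\Delta(q)$, where
\begin{align}\label{Delta}
\Delta(q)=\frac2d\int_{u_+}^\infty\frac{(\sigma u+q)\,du}{(1+u)^{\frac12+\frac1d}\sqrt{uF(u)}} .
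\end{align}
In Appendix A we prove the following. \emph{For every $d\ge2$ and $0<\sigma<1$, we have $\Delta(0^+)=\Delta_0$ and $\Delta(\infty)=0$. There is a single value $q_*$ such that $\Delta'>0$ for $q<q_*$ and $\Delta'<0$ for $q>q_*$.}

The tip moves outward as $q$ grows, so we call $q<q_*$ the inner branch and $q>q_*$ the outer branch. Put $T_*=d\,\Delta(q_*)/4\pi D$. There is exactly one smooth static fused brane for $T\le T_{out}$, there are exactly two for $T_{out}<T<T_*$, and there is none for $T>T_*$.

Next we compare energies. Equation (\ref{cmc}) extremizes the area of the brane minus $d\,\sigma$ times the bulk volume. The corresponding conserved energy plays the role of the free energy of a probe D-brane. For static configurations it is
\begin{align}\label{energy}
\mathcal E=\int\left[Nr^{d-2}ds-\sigma(r^d-r_h^d)\,dx\right]
=q\,r_h^{d-1}\Delta+2\int_{r_{\rm tip}}^{r_\infty}r^{d-2}|\cos\psi|\,dr ,
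\end{align}
where we used (\ref{first}). The case $q=0$, with $r_{\rm tip}=r_h$, is the disconnected pair. Let $\tilde{\mathcal E}(q)=r_h^{1-d}(\mathcal E_q-\mathcal E_0)$. It is finite as $r_\infty\to\infty$, and it tends to zero with $q$ by dominated convergence.

We have $\partial_q|\cos\psi|=-|\tan\psi|\,r_h^d/(Nr^{d-1})$, and $\cos\psi$ vanishes at the tip. The $q$-derivative of the last term in (\ref{energy}) is therefore $-r_h^{d-1}\Delta$, and
\begin{align}\label{dE}
\tilde{\mathcal E}'(q)=q\,\Delta'(q),\qquad \tilde{\mathcal E}(q)=\int_0^q\left[\Delta(q)-\Delta(\bar q)\right]d\bar q .
\end{align}
Thus $\tilde{\mathcal E}$ is positive for $0<q\le q_*$ and strictly decreasing afterwards. Let $q_1>q_*$ be the point where $\Delta(q_1)=\Delta_0$. Since $\Delta>\Delta_0$ on $(0,q_1)$, the second formula gives $\tilde{\mathcal E}(q_1)<0$. So $\tilde{\mathcal E}$ has a unique positive zero $q_c$, and $q_*<q_c<q_1$. With $T_c=d\,\Delta(q_c)/4\pi D$, we conclude that
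\begin{align}\label{order}
\boxed{\;T_{out}<T_c<T_*\;}
\end{align}
\emph{The outer fused brane has lower probe energy than the disconnected pair exactly when $T<T_c$. The inner branch never does.} The crossing is of first order, since $d\tilde{\mathcal E}/d\Delta=q_c\ne0$ there. It occurs while the reef is still behind the horizon.

\subsection{Stability of the two branches}

We perturb the brane by a normal displacement $\varphi$, keeping the bulk metric, the anchors and the condition (\ref{cmc}) fixed. The standard variation of the mean curvature gives $(\Box_h+K_{ab}K^{ab}-d)\varphi=0$. For $\varphi\propto e^{-i\omega t+i\vec k\cdot\vec y}$ this reads
\begin{align}\label{SL}
-\frac1H\frac{d}{ds}\left(H\dot\varphi\right)+\left(d-K_{ab}K^{ab}+\frac{k^2}{r^2}\right)\varphi=\frac{\omega^2}{N^2}\,\varphi .
\end{align}
Near an anchor the solutions behave as $r$ and $r^{-d}$. The first moves the anchor and is not normalizable. The optical length $\int ds/N$ is finite, with inverse-square barriers at its ends, so the spectrum is discrete. A nonzero $k$ only raises it, and we set $k=0$.

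By Sturm's oscillation theorem, the number of modes with $\omega^2<0$ is the number of interior zeros of the $\omega=0$ solution that is normalizable at the first anchor. We obtain this solution by varying $q$ with that anchor fixed. Write the first half of the brane as $x=x_1(r,q)$ and the second as $x=\Delta(q)/r_h-x_1(r,q)$. The normal displacement $j=r\cos\psi\,\partial_qx$ is
\begin{align}
j=r|\cos\psi|\times
\begin{cases}\partial_qx_1&\text{on the first half,}\\ \partial_qx_1-\Delta'(q)/r_h&\text{on the second half,}\end{cases}
\end{align}
where
\begin{align}
\partial_qx_1=\int_r^\infty\frac{dr}{Nr\sqrt{u(1+u)}\,|\cos\psi|^3}.
\end{align}
At the tip $j=\partial_qr_{\rm tip}/N>0$. The function $\partial_qx_1$ decreases strictly from $+\infty$ at the tip to zero at the boundary. Hence $j$ has one zero if $\Delta'>0$ and none otherwise. It is normalizable at both anchors only if $\Delta'=0$.

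\emph{The inner branch has exactly one unstable mode at $k=0$. The outer branch has $\omega^2>0$ for all modes. A zero mode occurs only at $T_*$.} In particular, the solutions with $q_*<q<q_1$, which lie in the range regarded as unphysical in \cite{Kim}, are stable.

\subsection{Fused thermodynamics of BCFT${}_2$ in closed form}

For $d=2$, equations (\ref{junction}), (\ref{curv}) and (\ref{first}) give matter with energy density and pressure both equal to $-q/(8\pi Gu)$. Our $q$ is the constant $\epsilon_0$ of \cite{Kim}. In the coordinate $d\xi=r_h\,ds/N$, the induced metric is $u\,(-r_h^2dt^2+d\xi^2)$, and $(du/d\xi)^2=4uF$. We trade $q$ for an angle $0<\chi<\frac\pi2+\vartheta$ by setting
\begin{align}
q=\frac{\sin\chi}{2\cos(\chi-\vartheta)},\qquad \kappa^2=\frac{\cos\vartheta}{\cos(\chi-\vartheta)},\qquad m=\cos^2\frac\chi2 .
\end{align}
The roots of $F$ are then $u_+=(1-m)\kappa^2/\cos^2\vartheta$ and $u_-=-m\kappa^2/\cos^2\vartheta$, and
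\begin{align}
u=\frac{\kappa^2}{\cos^2\vartheta}\,\frac{{\rm dn}^2(\kappa\xi|m)}{{\rm sn}^2(\kappa\xi|m)},\qquad 0<\xi<W=\frac{2\,\mathbb K}{\kappa}.
\end{align}
Here and below, $\mathbb K$ and $\mathbb E$ are the complete elliptic integrals with parameter $m$. The optical length of the brane and the Killing energy of its matter are
\begin{align}
w=\frac{W}{r_h},\qquad E_m=-\frac{q\,r_hW}{8\pi G}.
\end{align}

The matter density can be written as $E_m/(wN^2)$. When we insert it and $ds=N\,d\xi/r_h$ into (\ref{Q}), the terms with $\delta N$ cancel. The first law becomes
\begin{align}\label{fusedlaw}
\boxed{\;\delta E_B-T\delta\mathcal S_{\rm total}+\mathcal P\delta l=\delta E_m+\frac{E_m}{w}\,\delta w+\mathcal V_\sigma\,\delta\sigma\;}
\end{align}
The first two terms on the right are $\delta E+p\,\delta V$ for a conformal gas in a box of length $w$. The coefficient $\mathcal V_\sigma$ is the finite part of $r_h\int u\,d\xi/8\pi G$. From $\int_\epsilon^{\mathbb K}{\rm dn}^2/{\rm sn}^2=1/\epsilon+(1-m)\mathbb K-\mathbb E+O(\epsilon)$, we find
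\begin{align}
\mathcal V_\sigma=-\frac{T\kappa}{2G(1-\sigma^2)}\left[\mathbb E-(1-m)\mathbb K\right].
\end{align}
As $q\to0$, the term $\mathcal V_\sigma\delta\sigma$ tends to the contribution $-2T\delta\eta/4G$ of two JT black holes.

The first law also determines the phase diagram. The left side of (\ref{fusedlaw}) is $-r_h\delta\Delta/8\pi G$, so at fixed tension
\begin{align}
\delta\Delta=\frac{\delta(qW^2)}{W},\qquad qW^2=\frac{2\,\mathbb K^2\sin\chi}{\cos\vartheta}.
\end{align}
Using $d\mathbb K/d\chi=-[\mathbb E-(1-m)\mathbb K]/\sin\chi$, we obtain
\begin{align}\label{Tchi}
2\pi TD=\Delta=2\eta+\int_0^\chi\frac{\mathbb K-2\mathbb E}{\sqrt{\cos\vartheta\,\cos(\bar\chi-\vartheta)}}\,d\bar\chi ,
\end{align}
where the parameter in the integrand is $\cos^2(\bar\chi/2)$. \emph{For every tension, the maximal temperature $T_*$ is reached at the root of}
\begin{align}
\mathbb K(m)=2\,\mathbb E(m).
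\end{align}
This root, $m\approx0.826$, is the known parameter of Euler's figure-eight elastica. The temperature $T_c$ is fixed by the zero of
\begin{align}
\tilde{\mathcal E}=2-2\kappa\left[\mathbb E-(1-m)\mathbb K\right]+\sigma\left(\Delta-2\eta-qW\right).
\end{align}
This expression vanishes at $\chi=0$, and its $\chi$-derivative is $q\,d\Delta/d\chi$, as (\ref{dE}) requires.

\subsection{Exact time evolution of the cusp}

We stay in $d=2$ and turn to the dynamical problem. Put $\tilde t=r_ht$, $\phi=r_hx$ and $r=r_h\cosh\rho$. We center the gap so that the anchors are at $\phi=\pm a$, with $a=\pi TD$. Then $T<T_{out}$ means $a<\eta$. The exterior region over the gap is part of the quadric $Y\cdot Y=-1$ in signature $(-,-,+,+)$:
\begin{align}
(Y^0,Y^1,Y^2,Y^3)=(\cosh\rho\cosh\phi,\ \sinh\rho\sinh\tilde t,\ \sinh\rho\cosh\tilde t,\ \cosh\rho\sinh\phi).
\end{align}

Where there is no matter, (\ref{junction}) says $dn=\sigma\,dY$. The unit vector $A=\cosh\eta\;n-\tau Y$ is then constant, and the brane is a piece of the $AdS_2$ surface $A\cdot Y=\tau$. The removed side is $A\cdot Y>\tau$. The two static branes have
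\begin{align}
A_\pm=(-\sinh a,\,0,\,0,\,\mp\cosh a),\qquad A_\pm\cdot Y=\cosh\rho\,\sinh(a\mp\phi).
\end{align}
For $a<\eta$ they form a cusp at $\phi=0$, $\cosh\rho_c=\tau/\sinh a$.

Traceless conserved matter in two dimensions moves along light rays. Matter concentrated at the cusp therefore leaves as two null shocks, with a matter-free piece between them. In Appendix B we show that a shock with momentum $\Pi$ joins two pieces according to
\begin{align}\label{shock}
A_{\rm before}\cdot A_{\rm after}=1,\qquad 8\pi G\cosh\eta\;\Pi=A_{\rm before}-A_{\rm after}.
\end{align}
The first condition is the gluing rule of segmented strings \cite{Vegh1,Callebaut,Gubser,Vegh2}.

The middle piece must thus have $A_0\cdot A_\pm=A_0\cdot A_0=1$ and pass through the cusp. Up to a time translation, the only solution is
\begin{align}
A_0=\frac{(1,\,0,\,\cosh a,\,0)}{\sinh a},\qquad
A_0\cdot Y=\frac{\cosh a\,\sinh\rho\cosh\tilde t-\cosh\rho\cosh\phi}{\sinh a}.
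\end{align}
On the static brane $A_\pm\cdot Y=\tau$ we have
\begin{align}
A_0\cdot Y-\tau=(A_0-A_\pm)\cdot Y=\coth a\left[\sinh\rho\cosh\tilde t-\sqrt{\cosh^2\rho+\tau^2}\right].
\end{align}
This vanishes on the null lines
\begin{align}\label{kink}
\sinh\rho\,|\sinh\tilde t\,|=\cosh\eta ,
\end{align}
and it is positive at larger $\rho$. These lines reach the cusp at $\tilde t=\pm b$, where $\sinh b=\cosh\eta/\sinh\rho_c$. Equivalently,
\begin{align}
\tanh b=\frac{\tanh a}{\sigma}.
\end{align}
The shocks must leave the cusp outward along the existing branes. This places the initial cusp at $\tilde t=-b$ and fixes the time translation.

The shocks arrive at the anchors at $\tilde t=0$. A matter-free piece attached to a static anchor must be $A_\pm$, so they return along the branch $\tilde t>0$ of (\ref{kink}). For $|\tilde t\,|\le b$, the brane is therefore the boundary of the removed region
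\begin{align}\label{solution}
\boxed{\;\min\left\{A_+\cdot Y,\ A_-\cdot Y,\ A_0\cdot Y\right\}>\tau,\qquad|\phi|<a\;}
\end{align}
Each of the three inequalities is a lower bound on $\rho$ at given $(\tilde t,\phi)$. For $A_0$ this follows from $\cosh a\cosh\tilde t>\cosh\phi$, and the bound is positive. So the brane is a graph over the gap. It does not cross itself, and it stays outside the horizon. Adjacent pieces have opposite signs of $(A_0-A_\pm)\cdot Y$, so one lies to the past of the shock and the other to its future, as (\ref{shock}) assumes.

We still have to check that no energy is lost at the anchors. The energy of a shock is $-\Pi\cdot\partial_tY$. We have $A_\pm\cdot\partial_tY=0$ and $A_0\cdot\partial_tY=r_hY^1\coth a$. An outgoing shock has $Y^1=-\cosh\eta$ and $A_{\rm after}=A_0$. An ingoing one has $Y^1=\cosh\eta$ and $A_{\rm before}=A_0$. In both cases
\begin{align}
E_{\rm shock}=-\frac{T}{4G}\coth(\pi TD).
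\end{align}
The reflection is elastic, and the energy is negative.

At $\tilde t=b$ the middle piece has shrunk to a point and the original cusp is restored. The normal is bounded, so $K_{ab}=\partial_aY\cdot\partial_bn$ has no extra term supported at this point. The same construction then starts again. \emph{The cusp evolves periodically and never approaches the static fused brane. Its period is}
\begin{align}\label{period}
\boxed{\;t_{\rm period}=\frac{2b}{r_h}=\frac1{\pi T}\tanh^{-1}\!\left(\frac{\tanh\pi TD}{\sigma}\right)\;}
\end{align}
The derivation shows that this evolution is unique among branes made of matter-free pieces and null shocks. The period tends to $D/\sigma$ as $T\to0$, and it diverges logarithmically as $T\to T_{out}$.

At $\tilde t=0$ the brane is a single smooth arc at rest. This state exists at every temperature, so we may also release it for $T\ge T_{out}$. The shocks (\ref{kink}) then never meet in the exterior, and (\ref{solution}) holds for all $\tilde t\ge0$. The middle piece approaches the horizon as $\rho=O(e^{-\tilde t})$, leaving the two JT black holes outside. Continued through the horizon, the shocks meet at
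\begin{align}
Y=\left(\frac{\tau}{\sinh a},\ \cosh\eta,\ \tau\coth a,\ 0\right),\qquad r=\frac{r_h\,\tau}{\sinh a}\le r_h .
\end{align}
This is the radius of the reef of \cite{Kim}. \emph{Thus $T_{out}$ is the exact threshold between an arc that oscillates forever and an arc that falls in, and the reef is where its two shocks collide.}

\subsection{Summary of the fusion by temperature}

The following table collects the results. The middle columns hold for all $d\ge2$, and the last one for $d=2$.

\begin{center}
\begin{tabular}{c|c|c|c}
Temperature & Static fused branes & Lowest probe energy & Arc at rest\\\hline
$T>T_*$ & none & disconnected & falls in\\
$T_c<T<T_*$ & one stable, one unstable & disconnected & falls in\\
$T_{out}<T<T_c$ & one stable, one unstable & fused & falls in\\
$T<T_{out}$ & one stable & fused & oscillates
\end{tabular}
\end{center}

By (\ref{rot}), the results for $d=2$ also hold for corotating anchors in the rotating BTZ black hole. One uses the time $\bar t$ and replaces the dimensionless gap $2\pi TD$ by $r_+D$.

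\section{Discussion and Future Direction}

We extended the grafted first law to all dimensions, to arbitrary static matter and to the fused brane. We also determined the static phases for traceless matter and solved the evolution of the cusp in $d=2$. The single temperature $T_{out}$ of the earlier scenario is replaced by three. Static fused branes appear at $T_*$ and are favored below $T_c$, while $T_{out}$ is the threshold for the motion of the arc.

These results have definite limits. As in \cite{Kim}, the matter is described by a traceless stress tensor, and the conformal anomaly is neglected. The temperature $T_c$ is defined by the probe energy (\ref{energy}) at fixed $R$. A comparison of BCFT free energies, including the thermal AdS phase, needs a microscopic model of the matter. Casimir energy, as in \cite{MQ}, is a natural candidate for the required sign. The first law, $T_*$, the stability analysis and the periodic solution do not rely on this comparison.

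For $d>2$ we kept the bulk metric fixed, so our stability result concerns the embedding and not bulk gravitons. Equation (\ref{sumrule}) shows that a positive shadow with ordinary matter needs a deformed black hole, which we have not constructed. In $d=2$, the long-time behavior of shocks of finite width and the evolution beyond the collision on the reef remain open.

\section*{Appendix}

\section*{A. Uniqueness of the Maximal Temperature}

We first find the limits of (\ref{Delta}). As $q\to0$, we have $u_+=q^2+O(q^3)$ and $u_-\to-1/(1-\sigma^2)$. Put $u=u_++v$. The part of the integrand with numerator $\sigma u$ is bounded by a constant times $v^{-1/2}(1+v)^{-1/2-1/d}$, so its contribution tends to $\Delta_0$. The part with numerator $q$ contributes $O(q\log q)$. As $q\to\infty$, we have $u_\pm\sim q/(\pm1-\sigma)$, and rescaling $u$ by $q$ gives $\Delta=O(q^{-1/d})$.

To differentiate (\ref{Delta}), we write it as half of a contour integral around the cut $[u_+,\infty)$ and hold the contour fixed. Since $\partial_q[(\sigma u+q)F^{-1/2}]=u(1+u)F^{-3/2}$, shrinking the contour back gives a Hadamard finite part:
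\begin{align}
\Delta'(q)=\frac2d\ {\rm f.p.}\!\int_{u_+}^\infty(1+u)^{\frac12-\frac1d}\,u^{\frac12}F^{-\frac32}\,du .
\end{align}
Let $\zeta\in(0,1)$ be the value of $\sqrt f$ at the tip, and define $\alpha=(1-2\sigma\zeta+\zeta^2)/(1-\sigma^2)>0$. From $F(u_+)=0$ and $u_+u_-=-q^2/(1-\sigma^2)$ we get
\begin{align}
u_+=\frac{\zeta^2}{1-\zeta^2},\qquad q=\frac{\zeta(1-\sigma\zeta)}{1-\zeta^2},\qquad u_+-u_-=\frac{\alpha}{1-\zeta^2}.
\end{align}
Here $dq/d\zeta=(1-\sigma^2)\alpha/(1-\zeta^2)^2>0$, so $\zeta$ increases from $0$ to $1$ with $q$.

Now substitute $u=u_++(u_+-u_-)v$. The finite part of $\int_0^\infty v^{-3/2}dv$ is zero. Hence $\Delta'(q)$ is a positive multiple of the convergent integral
\begin{align}
I(\zeta)=\int_0^\infty\frac{\Gamma(v,\zeta)-1}{v^{3/2}}\,dv,\qquad
\Gamma=\frac{(1+\alpha v)^{\frac12-\frac1d}\,(1+\alpha v/\zeta^2)^{\frac12}}{(1+v)^{3/2}} .
\end{align}
Direct differentiation gives
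\begin{align}
\partial_\zeta\log\Gamma=\frac{v}{1-\sigma^2}\left[\left(1-\frac2d\right)\frac{\zeta-\sigma}{1+\alpha v}-\frac{1-\sigma\zeta}{\zeta\,(\zeta^2+\alpha v)}\right].
\end{align}
The bracket is clearly negative for $\zeta\le\sigma$. For $\zeta>\sigma$ it is negative because
\begin{align}
0\le1-\frac2d<1,\qquad \zeta-\sigma<\frac{1-\sigma\zeta}{\zeta},\qquad \zeta^2+\alpha v<1+\alpha v .
\end{align}
So $I$ is strictly decreasing. As $\zeta\to0$, $\Gamma$ increases to infinity for each $v>0$, and $I\to+\infty$ by monotone convergence. On the other hand, $\Delta$ is positive and tends to zero at large $q$, so $I$ is negative somewhere. Therefore $I$ has exactly one zero, where it changes from positive to negative. This proves the statement in Section 3.2.

\section*{B. Null Shocks as Limits of Smooth Branes}

We derive (\ref{shock}) from smooth exact solutions, using ruled surfaces of the type known as B-scrolls \cite{Graves}. Take a frame $(\gamma,\ell,k,\nu)$ of $\mathbb R^{2,2}$ with $\gamma^2=\ell\cdot k=-1$, $\nu^2=1$ and all other products zero. The null vectors $\ell$ and $k$ are future directed. For any function $M(v)$, these products are preserved by
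\begin{align}\label{frame}
\partial_v\gamma=\ell,\qquad \partial_v\ell=-M\nu,\qquad \partial_vk=-\gamma+\sigma\nu,\qquad \partial_v\nu=\sigma\ell-Mk .
\end{align}
The surface $Y=\gamma(v)+\lambda k(v)$ lies in $AdS_3$ and has unit normal $n=\nu+\sigma\lambda k$. From (\ref{frame}),
\begin{align}
dY\cdot dY=-2\,dv\,d\lambda-(1-\sigma^2)\lambda^2dv^2,\qquad dn=\sigma\,dY-Mk\,dv,\qquad k\cdot dY=-dv .
\end{align}
It follows that $K_{ab}=\sigma h_{ab}+Mk_ak_b$. The surface thus solves (\ref{junction}) with the traceless matter $8\pi G\,t_{ab}=Mk_ak_b$. The vector $A=\cosh\eta\;n-\tau Y$ obeys
\begin{align}
dA=-\cosh\eta\;M\,k\,dv .
\end{align}

Now let $M$ tend to $M_0\,\delta(v)$ with $\int|M|\,dv$ bounded. The induced metric does not depend on $M$, so $t_{ab}$ has a well-defined limit. It describes a shock of momentum $\Pi=M_0k/8\pi G$. The frame stays bounded by Gr\"onwall's inequality, so $\gamma$ and $k$ are continuous in the limit. Hence $A_{\rm before}-A_{\rm after}=M_0\cosh\eta\;k$, which is the second equation of (\ref{shock}). The first follows from $A\cdot k=0$.

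Conversely, suppose two distinct unit vectors satisfy $A_{\rm before}\cdot A_{\rm after}=1$. Their difference is null and orthogonal to both. At a common point $Y$ of the two surfaces it is also orthogonal to $Y$, so it generates a null line lying in both. Choosing $\gamma(0)=Y$ and $k(0)$ along this line gives the required shock.

\end{document}
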